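\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Thm}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\begin{document}
\title{On Six-Dimensional Symplectic Solvmanifolds\\
with First Betti Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note is concerned with \emph{solvmanifolds}, i.e.\ quotients
$G/\Gamma$ of a connected and simply-connected solvable Lie group $G$
by a \emph{lattice} $\Gamma$, a discrete subgroup with compact
quotient. One calls $G$ \emph{completely solvable} if, for every $X$
in its Lie algebra $\g$, all eigenvalues of $\mathrm{ad}\,X$ are real.

Bock \cite{Bock} went through the solvable Lie groups of dimension at
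most six in search of lattices. The result that we regard as the main
one of his article is \cite[Theorem 8.3.2]{Bock}: the completely
solvable group $G_{6.15}^{-1}$ has a lattice, and its quotient by any
lattice is a non-formal symplectic six-manifold with $b_1=1$ and
$b_2=2$. This supplies an example sought by K\c{e}dra, Rudyak and
Tralle \cite[Remark 6.5]{KRT}. We give a short proof of the full
statement, which is Theorem \ref{main} below. The case-by-case lists
of \cite{Bock} are not our subject, and none of its results is used.

The original proof works in coordinates adapted to the Jordan form of
the action on the nilradical. It finds a lattice by conjugating a
$4\times4$-matrix into an integer one, solving a linear system over
$\mathbb{Q}(\sqrt5)$ for the central coordinates of the generators,
and applying Malcev's criterion to their logarithms. Non-formality is
then deduced from the minimal model, constructed up to degree two. In
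\cite[Section 4]{Bock2}, Bock keeps this lattice and exhibits a
non-vanishing Massey product, after computing the cohomology in all
degrees. We know of no other proof. Ours differs in three respects.
\begin{itemize}
\item[(i)] We write the group law on $\R^6$ in such a way that the
lattice is $\Z^6$. There are no generators to be found, and no
existence criterion is needed.
\item[(ii)] The Betti numbers are read off from two $1$-forms and five
$2$-forms.
\item[(iii)] Non-formality follows from Stokes' theorem, without
knowledge of the minimal model or of any cohomology group.
\end{itemize}
The symplectic form and the Massey product in (iii) are those of
\cite{Bock2}. Products of this type on mapping tori were studied by
Bazzoni, Fern\'andez and Mu\~noz \cite[Theorem 13]{BFM}, who detect
them by pairing with a class that annihilates the indeterminacy; see
also Taylor \cite{Taylor}. We use that idea, and observe that here the
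class is given by a single monomial.

The same method gives two further results, on which the main proof
does not depend. It removes the hypothesis on the Betti numbers from
\cite[Proposition 8.3.3 (ii)]{Bock}, and it replaces the long
calculation behind the formal example \cite[Theorem 8.3.4]{Bock}.

\subsection{Formality}
Cohomology has real coefficients, and wedge signs are omitted. A
\emph{minimal model} of a connected manifold $M$ is a morphism
$\rho\colon(\mathcal M,d)\to(\Omega(M),d)$ of differential graded
algebras which is bijective on cohomology. Here $\mathcal M$ is free
graded commutative on well-ordered generators of positive,
non-decreasing degrees, and the differential of each generator is a
polynomial in the earlier ones. $M$ is \emph{formal} if some morphism
$(\mathcal M,d)\to(H^*(M),0)$ induces the same map on cohomology as
$\rho$.

Let $\theta\in\Omega^1(M)$ and $\omega\in\Omega^2(M)$ be closed, with
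$\theta\omega=d\xi$. The \emph{Massey product}
$\langle[\theta],[\theta],[\omega]\rangle$ is the class of the closed
form $\theta\xi$ modulo $[\theta]\,H^2(M)+H^1(M)\,[\omega]$. Massey
products vanish on formal manifolds, and we need this fact in the
following special case.

\begin{Lemma}[{\cite{DGMS}, \cite[Theorem 1.6.5]{TO}}]\label{massey}
If $M$ is formal and $\theta,\omega,\xi$ are as above, then
$\theta\xi=\theta\alpha+\beta\omega+d\gamma$ for a closed $2$-form
$\alpha$, a closed $1$-form $\beta$ and a $2$-form $\gamma$. \qed
\end{Lemma}

\section{Cohomology of solvmanifolds}
We identify $G/\Gamma$ with $\Gamma\backslash G$ by inversion, so that
the left-invariant forms $\bigwedge\g^*$ descend to it. Their
differential is determined by $dx(X,Y)=-x([X,Y])$ for $x\in\g^*$. The
basis dual to a basis $X_1,\ldots,X_n$ of $\g$ is written
$x_1,\ldots,x_n$, and $x_{ij}:=x_ix_j$, $x_{ijk}:=x_ix_jx_k$, etc.

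As in \cite{Bock}, the Betti numbers for an arbitrary lattice are
obtained from Hattori's classical theorem.

\begin{Thm}[\cite{Hat}]\label{hattori}
If $G/\Gamma$ is a solvmanifold with $G$ completely solvable, then the
inclusion $\bigwedge\g^*\to\Omega(G/\Gamma)$ is bijective on
cohomology. \qed
\end{Thm}

Fix $X\in\g$, and consider the derivation $L:=i_Xd+d\,i_X$ of
$\bigwedge\g^*$. A form has \emph{weight} $k$ if it is annihilated by
a power of $L-k$. Since $L$ is a derivation, weights add under
multiplication. Let $C=\bigoplus_p C^p$ be the space of forms of
weight zero. The next lemma is a standard consequence of Cartan's
formula.

\begin{Lemma}\label{weight}
$C$ is a subcomplex, and $C\to\bigwedge\g^*$ is bijective on
cohomology.
\end{Lemma}

\textit{Proof.} $L$ commutes with $d$ and $i_X$. Hence both preserve
the Fitting decomposition $\bigwedge\g^*=C\oplus C'$, in which $L$ is
invertible on $C'$. If $\alpha\in C'$ is closed, then so is
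$L^{-1}\alpha\in C'$, and $\alpha=d(i_XL^{-1}\alpha)$. \qed

\section{Semidirect products}\label{semidirect}
Let $N$ be $\R^2\times\R\times\R^2$ with the multiplication
$$(u,z,v)(u',z',v')=\big(u+u',\;z+z'+\det(u,u'),\;v+v'\big).$$
This is the product of $\R^2$ with the familiar model of the
Heisenberg group on which $\mathrm{SL}(2,\R)$ acts linearly. The
inverse of $n\in N$ is $-n$.

Let $B$ be a real $2\times2$-matrix of trace zero such that $A:=e^B$
has integer entries, and put $A^t:=e^{tB}$. As $\det A^t=1$, the
linear maps
$$\mu_t(u,z,v):=\big(A^tu,\;z,\;A^t(v+tu)\big),\qquad t\in\R,$$
are automorphisms of $N$, and they satisfy $\mu_s\mu_t=\mu_{s+t}$. We
write $G_B$ for the Lie group $N\times\R=\R^6$ with the multiplication
$$(n,t)(n',t')=\big(n\,\mu_t(n'),\;t+t'\big),$$
and $T:=\partial/\partial t$ for the generator of the last factor.

\begin{Prop}\label{lattice}
$\Z^6$ is a lattice in $G_B$. The Lie algebra of $G_B$ is given by
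\begin{equation}\label{brackets}
\begin{aligned}
{}[(u,z,v),(u',z',v')]&=\big(0,\,2\det(u,u'),\,0\big),\\
[T,(u,z,v)]&=(Bu,\,0,\,Bv+u).
\end{aligned}
\end{equation}
\end{Prop}

\textit{Proof.} $\Z^5$ is a subgroup of $N$, and $\mu_{\pm1}$ preserve
it because $A\in\mathrm{SL}(2,\Z)$. So $\Z^6$ is a discrete subgroup
of $G_B$. Left multiplication by its elements moves any point into
$[0,1]^6$: adjust $t$, $u$, $z$, $v$, in this order. Thus $\Z^6$ is a
lattice.

Conjugation by $(u,z,v)\in N$ acts on $N$ as the linear map
$(u',z',v')\mapsto(u',z'+2\det(u,u'),v')$, and conjugation by $(0,t)$
acts as the linear map $\mu_t$. Differentiation gives
(\ref{brackets}). \qed

\section{Six-dimensional solvmanifolds}
Lie algebras are named as in \cite[Appendix A]{Bock}, and only the
non-zero brackets $[X_i,X_j]$ with $i<j$ are listed. A capital $G$
with the same indices denotes the connected and simply-connected Lie
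group.

\subsection{Non-formal symplectic solvmanifolds}
The Lie algebra $\g_{6.15}^{-1}$ is defined by
\begin{equation}\label{g615}
\begin{gathered}
{}[X_2,X_3]=X_1,\quad [X_2,X_6]=X_2+X_4,\quad [X_3,X_6]=-X_3+X_5,\\
[X_4,X_6]=X_4,\quad [X_5,X_6]=-X_5.
\end{gathered}
\end{equation}
It is completely solvable, every $\mathrm{ad}\,X$ being triangular in
the ordered basis $X_1,X_4,X_5,X_2,X_3,X_6$.

\begin{Thm}[{\cite[Theorem 8.3.2]{Bock}}]\label{main}\mbox{}
\begin{itemize}
\item[(i)] There is a lattice in $G:=G_{6.15}^{-1}$.
\item[(ii)] For every lattice $\Gamma$ in $G$, the manifold
$M:=G/\Gamma$ has $b_1(M)=1$ and $b_2(M)=2$, is symplectic, and is not
formal.
\end{itemize}
\end{Thm}

\textit{Proof.} ad (i): The matrix
$A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has
eigenvalues $e^{\pm\lambda}$ with $\lambda>0$. Choose corresponding
eigenvectors $f_\pm$ with $\det(f_+,f_-)=1$, and define $B$ by
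$Bf_\pm=\pm\lambda f_\pm$, so that $e^B=A$. By (\ref{brackets}), the
basis
\begin{equation}\label{basis}
\begin{aligned}
X_1&=(0,2,0), & X_2&=(f_+,0,0), & X_3&=(f_-,0,0),\\
X_4&=(0,0,f_+/\lambda), & X_5&=(0,0,f_-/\lambda), & X_6&=-T/\lambda
\end{aligned}
\end{equation}
satisfies (\ref{g615}). Hence $G\cong G_B$, which contains the lattice
$\Z^6$.

ad (ii): The equations dual to (\ref{g615}) are
\begin{gather*}
dx_1=-x_{23},\quad dx_2=-x_{26},\quad dx_3=x_{36},\\
dx_4=-x_{26}-x_{46},\quad dx_5=-x_{36}+x_{56},\quad dx_6=0.
\end{gather*}
With respect to $X=X_6$, the forms $x_1,\ldots,x_6$ have the weights
$0,1,-1,1,-1,0$. So $C^1=\langle x_1,x_6\rangle$ and
$C^2=\langle x_{16},x_{23},x_{25},x_{34},x_{45}\rangle$, where
$$dx_{23}=0,\qquad -dx_{16}=dx_{25}=-dx_{34}=x_{236},\qquad
dx_{45}=x_{256}-x_{346}.$$
Thus $d$ has rank one on $C^1$ and rank two on $C^2$. Theorem
\ref{hattori} and Lemma \ref{weight} give $b_1(M)=2-1=1$ and
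$b_2(M)=5-2-1=2$.

The form $\omega:=2x_{16}+x_{25}-x_{34}$ is non-degenerate, and the
formulae above show
\begin{equation}\label{four}
dx_1=-x_{23},\qquad dx_6=0,\qquad d\omega=0,\qquad x_6\,\omega=dx_{45}.
\end{equation}
In particular, $M$ is symplectic. From (\ref{four}) and the definition
of $\omega$ we get
$$dx_{123}=0,\qquad x_{123}\,\omega=0,\qquad
x_{123}\,x_6=-\tfrac12\,d(x_1\omega).$$
If $M$ were formal, Lemma \ref{massey} would give
$x_{456}=x_6\alpha+\beta\omega+d\gamma$ with $\alpha,\beta$ closed.
Multiplying from the left by $x_{123}$, we would obtain
$$x_{123456}=-d\big(\tfrac12\,x_1\omega\,\alpha+x_{123}\,\gamma\big).$$
But by Stokes' theorem, a volume form on a closed manifold is not
exact. \qed

\bigskip
Complete solvability entered only through the Betti numbers. The rest
of the argument therefore carries over to the Lie algebra
$\g_{6.38}^0$ with
\begin{gather*}
[X_2,X_3]=X_1,\quad [X_2,X_6]=X_3+X_4,\quad [X_3,X_6]=-X_2+X_5,\\
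[X_4,X_6]=X_5,\quad [X_5,X_6]=-X_4,
\end{gather*}
which is not completely solvable. In \cite[Proposition 8.3.3]{Bock},
non-formality is shown for those quotients which have $b_1=1$ and
$b_2=2$.

\begin{Prop}
$G_{6.38}^0$ has a lattice, and its quotient by any lattice is
symplectic and not formal.
\end{Prop}

\textit{Proof.} Let $f_+,f_-$ be the standard basis of $\R^2$, and put
$\lambda=\pi/2$, $Bf_+=\lambda f_-$, $Bf_-=-\lambda f_+$. Then $e^B$
is an integer matrix, and (\ref{basis}) identifies $G_B$ with
$G_{6.38}^0$. So Proposition \ref{lattice} provides a lattice. We now
have $dx_1=-x_{23}$, $dx_6=0$ and
$$dx_2=x_{36},\quad dx_3=-x_{26},\quad dx_4=-x_{26}+x_{56},\quad
dx_5=-x_{36}-x_{46}.$$
Hence $d(x_{25}-x_{34})=2x_{236}$ and $dx_{45}=x_{256}-x_{346}$. So
(\ref{four}) holds with the same $\omega$, and the end of the last
proof applies. \qed

\subsection{Formal symplectic solvmanifolds}
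The Lie algebra $\g_{6.78}$ is defined by
\begin{equation}\label{g678}
\begin{gathered}
{}[X_4,X_5]=X_2,\quad [X_2,X_4]=X_3,\quad [X_2,X_5]=X_1,\\
[X_1,X_6]=-X_1,\quad [X_3,X_6]=X_3,\\
[X_4,X_6]=X_3+X_4,\quad [X_5,X_6]=-X_5.
\end{gathered}
\end{equation}
The ordered basis $X_1,X_3,X_2,X_4,X_5,X_6$ shows that it is
completely solvable. Once more, the lattice will be the set of integer
points.

\begin{Thm}[{\cite[Theorem 8.3.4]{Bock}}]\mbox{}
\begin{itemize}
\item[(i)] There is a lattice in $G:=G_{6.78}$.
\item[(ii)] For every lattice $\Gamma$ in $G$, the manifold
$M:=G/\Gamma$ has $b_1(M)=b_2(M)=1$, is symplectic, and is formal.
\end{itemize}
\end{Thm}

\textit{Proof.} ad (i): Equip $\R^2\times\R\times\R^2$ with the
bracket
$$[(u,z,v),(u',z',v')]=6\,\big(0,\;\det(u,u'),\;zu'-z'u\big).$$
The Jacobi identity holds because an alternating trilinear map on
$\R^2$ is zero. This Lie algebra is three-step nilpotent, so its group
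$N$ is $\R^5$ with the Baker-Campbell-Hausdorff product
$$Y\cdot Y'=Y+Y'+\tfrac12[Y,Y']+\tfrac1{12}[Y-Y',[Y,Y']].$$
The factor $6$ clears the denominators, so $\Z^5$ is a subgroup.

Take $A,B,\lambda$ as in the proof of Theorem \ref{main}. The integer
matrix $S:=A-A^{-1}$ commutes with $A^t$, and
$$\mu_t(u,z,v):=\big(A^tu,\;z,\;A^t(v+tSu)\big)$$
is a one-parameter group of automorphisms of the bracket, hence of
$N$. Form the semidirect product as in Section \ref{semidirect}. The
first paragraph of the proof of Proposition \ref{lattice} shows that
$\Z^6$ is a lattice in it. In its Lie algebra,
$[T,(u,z,v)]=(Bu,0,Bv+Su)$.

We have $Sf_\pm=\pm\kappa f_\pm$ with $\kappa=e^\lambda-e^{-\lambda}$.
Rescale $f_+$ so that $\det(f_+,f_-)=\kappa/(18\lambda)$, put
$X_4=(f_+,0,0)$ and $X_5=(f_-,0,0)$, and define $X_2,X_3,X_1$ by the
first line of (\ref{g678}). Then
$X_3=\frac{2\kappa}{\lambda}(0,0,f_+)$ and
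$X_1=\frac{2\kappa}{\lambda}(0,0,f_-)$, so
$$[T/\lambda,X_4]=X_4+\tfrac12X_3,\qquad
[T/\lambda,X_5]=-X_5-\tfrac12X_1.$$
With $X_6:=-T/\lambda-\frac12X_2$ we obtain (\ref{g678}), i.e.\ the
semidirect product is isomorphic to $G$.

ad (ii): The equations dual to (\ref{g678}) are
\begin{gather*}
dx_1=x_{16}-x_{25},\quad dx_2=-x_{45},\quad
dx_3=-x_{24}-x_{36}-x_{46},\\
dx_4=-x_{46},\quad dx_5=x_{56},\quad dx_6=0.
\end{gather*}
The weights with respect to $X_6$ are $-1,0,1,1,-1,0$. So
$C^1=\langle x_2,x_6\rangle$ and
$C^2=\langle x_{13},x_{14},x_{26},x_{35},x_{45}\rangle$, where
\begin{equation}\label{d678}
\begin{gathered}
dx_{13}=x_{124}+x_{146}+x_{235},\quad dx_{14}=x_{245},\\
dx_{26}=-x_{456},\quad dx_{35}=x_{456}-x_{245},\quad dx_{45}=0.
\end{gathered}
\end{equation}
Thus $d$ has rank one on $C^1$ and rank three on $C^2$, and Theorem
\ref{hattori} and Lemma \ref{weight} give $b_1(M)=b_2(M)=1$. Moreover,
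$\omega:=x_{14}+x_{26}+x_{35}$ is symplectic. Being parallelisable,
$M$ has Euler characteristic zero, so by Poincar\'e duality its Betti
numbers are $1,1,1,2,1,1,1$.

Put $a:=[x_6]$ and $b:=[\omega]$. Then $ab=[x_{146}+x_{356}]\neq0$,
since $x_{356}$ does not occur in (\ref{d678}). By Poincar\'e duality
there is $c\in H^3(M)$ with $abc=b^3\neq0$, and as $H^4(M)$ is spanned
by $b^2$, this forces $ac=b^2$. The eight classes $a^ib^jc^k$ with
$i,j,k\in\{0,1\}$ divide $abc$, so they are non-zero. Only $ab$ and
$c$ have the same degree, and these are independent because
$(ab)^2=0\neq abc$. Hence the eight classes are a basis of $H^*(M)$.

Let $\mathcal M:=\bigwedge(\bar a,\bar b,\bar c,p)$ be the minimal
algebra with generators of degrees $1,2,3,3$, of which the first three
are closed, while $dp=\bar b^2-\bar a\bar c$. As a monic quadratic
polynomial in $\bar b$, the element $dp$ is not a zero divisor.
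Therefore $H^*(\mathcal M)=\bigwedge(\bar a,\bar b,\bar c)/(dp)$, with
basis $\bar a^i\bar b^j\bar c^k$, $i,j,k\in\{0,1\}$. Choose a closed
form $\eta$ representing $c$. Sending $\bar a,\bar b,\bar c$ to
$x_6,\omega,\eta$, and $p$ to a primitive of $\omega^2-x_6\eta$, we
thus obtain a minimal model of $M$. Sending the generators to
$a,b,c,0$ instead, we obtain a morphism $\mathcal M\to H^*(M)$ which
induces the same map on cohomology. So $M$ is formal. \qed

\begin{Rem}
As $b_1(M)$ is odd, no symplectic form on this formal manifold has the
Hard Lefschetz property. This is the use made of it in
\cite[Section 9]{Bock}.
\end{Rem}

\end{document}
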